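\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathrsfs}

\def\cA{\mathscr{A}}\def\cB{\mathscr{B}}\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}\def\cF{\mathscr{F}}\def\cM{\mathscr{M}}
\def\cS{\mathscr{S}}\def\cT{\mathscr{T}}\def\cU{\mathscr{U}}
\def\cX{\mathscr{X}}\def\cY{\mathscr{Y}}\def\cZ{\mathscr{Z}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\modu}{mod}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

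\title[Shortest factorisations and simple minded systems]{Shortest factorisations and the abelian subcategories induced by simple minded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ be a set of pairwise orthogonal bricks in a triangulated category, with no self extensions in degree $-1$. J\o rgensen proved that the extension closure $\langle\cS\rangle$ is a proper abelian subcategory in which the objects have finite length and the simples are the members of $\cS$.

\medskip\noindent
We give a short proof from the axioms of triangulated categories. It uses no exact categories, pullbacks or pushouts: the image of a morphism is obtained as a shortest object through which the morphism factors.

\medskip\noindent
We also give self-contained proofs of J\o rgensen's two further theorems on $w$-simple minded systems, which identify $\langle\cS\rangle$ as a module category and describe its tilts.
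\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The simple modules over a finite dimensional algebra $A$ have no negative extensions in $\cD^{\rm b}(\modu A)$, and the abelian category $\modu A$ is recovered from them by taking iterated extensions. The same procedure gives an abelian category for any simple minded collection, since it produces the heart of a $t$-structure, see \cite[prop.\ 5.4]{KY}.

In a $w$-simple minded system, as defined in \cite{KL}, \cite{CS}, \cite{CSP}, only the first $w-1$ negative extensions have to vanish, and there need not be a $t$-structure. J\o rgensen showed in \cite{J} that for $w\geqslant2$ the extension closure is abelian all the same. The purpose of this paper is to give a simpler proof. Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C} below are the main results of \cite{J}; our contribution lies in the proofs.

\subsection{Setup and definitions}

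\begin{Setup}
We fix a triangulated category $\cC$ with suspension functor $\Sigma$. Theorem \ref{thm:A} requires nothing more. For Theorems \ref{thm:B} and \ref{thm:C} we assume that $\cC$ is linear and $\Hom$-finite over a field $k$.
\end{Setup}

The star product $*$ and the extension closure $\langle-\rangle$ are recalled in Section \ref{sec:background}.

\begin{Definition}\label{def:SMS}
Let $w\geqslant1$ be an integer. A set $\cS$ of objects of $\cC$ is a {\em $w$-orthogonal collection} if
\begin{enumerate}
\item $\cC(s,s)$ is a skew field for $s\in\cS$, and $\cC(s,t)=0$ for distinct $s,t\in\cS$,
\item $\cC(\cS,\Sigma^{-i}\cS)=0$ for $0<i<w$.
\end{enumerate}
It is a {\em $w$-simple minded system} if, in addition, it is finite and
\begin{enumerate}
\setcounter{enumi}{2}
\item $\cC=\langle\cS\rangle*\Sigma^{-1}\langle\cS\rangle*\cdots*\Sigma^{-w+1}\langle\cS\rangle$.
\end{enumerate}
\end{Definition}

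\begin{Definition}
A {\em short triangle} $x\to c\to y$ consists of the first two morphisms of a triangle. A full subcategory $\cA\subseteq\cC$, closed under isomorphisms, finite direct sums, and direct summands, is a {\em proper abelian subcategory} if it is abelian and its short exact sequences coincide with the short triangles whose terms are in $\cA$.
\end{Definition}

\subsection{Abelian subcategories}

\begin{ThmIntro}\label{thm:A}
If $\cS$ is a $w$-orthogonal collection with $w\geqslant2$, then $\langle\cS\rangle$ is a proper abelian subcategory of $\cC$. All its objects have finite length, and an object is simple if and only if it is isomorphic to a member of $\cS$.
\end{ThmIntro}

The proof in \cite{J} first makes $\langle\cS\rangle$ an exact category by a theorem of Dyer \cite{Dy}. It factorises each morphism as a deflation followed by a monomorphism, shows that monomorphisms are inflations using \cite[lem.\ 2.7]{CSP} and \cite[lem.\ 2.7]{D}, and concludes by \cite[ex.\ 8.6]{B}. The shortest other route known to us combines Dyer's theorem with Enomoto's theorem \cite[thm.\ 2.5]{E}, which extends a result of Ringel \cite[1.2]{R} from abelian to exact categories. Enomoto builds the factorisation of a morphism inductively, lifting it from quotients by two pullbacks at each step. Wang, Wei, and Zhang treat extriangulated categories by an induction with weak pullbacks \cite[thm.\ 4.1]{WWZ}.

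We do not build the factorisation at all. Among all the ways of writing a morphism of $\langle\cS\rangle$ as
\[
  a\xrightarrow{\pi}m\xrightarrow{\iota}b,
\]
we take one where $m$ is an extension of as few objects of $\cS$ as possible. Minimality forces $\cC(\Sigma\cS,\cone\iota)=0$, and a short lemma converts this into $\cone\iota\in\langle\cS\rangle$. The choice of $m$ is self dual, so $\Sigma^{-1}\cone\pi\in\langle\cS\rangle$ needs no further argument. These two objects are the cokernel and the kernel, and the theorem follows. Both Dyer's theorem and the pullback induction are thereby avoided.

The argument shares two ingredients with the earlier ones. The first is Dugas's lemma \cite[lem.\ 2.6]{D}, which we reprove as Lemma \ref{lem:one}. The second is the step of dividing out a simple subobject killed by a morphism, found in \cite[lem.\ 3.4]{J} and \cite[lem.\ 3.5]{E}.

\begin{ThmIntro}\label{thm:B}
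If $\cS=\{s_1,\ldots,s_e\}$ is a $w$-simple minded system with $w\geqslant2$, then there is a finite dimensional $k$-algebra $A$ such that $\langle\cS\rangle\simeq\modu A$. For $k$ algebraically closed, the Gabriel quiver of $A$ has vertex set $\cS$, and the number of arrows $s_i\to s_j$ is $\dim_k\cC(s_j,\Sigma s_i)$.
\end{ThmIntro}

Arrows are oriented as in \cite{J}, so that the arrows $s_i\to s_j$ are counted by $\Ext^1(s_j,s_i)$.

\subsection{Simple minded tilting}

\begin{Definition}
Let $\cS'\subseteq\cS$. The {\em left tilt} $L_{\cS'}(\cS)$ consists of the objects $\Sigma^{-1}s$ for $s\in\cS'$ and the cones of $\Sigma^{-1}\langle\cS'\rangle$-covers of the objects $s\in\cS\setminus\cS'$. The {\em right tilt} $R_{\cS'}(\cS)$ consists of the objects $\Sigma s$ for $s\in\cS'$ and the objects $\Sigma^{-1}\cone\gamma_s$, where $\gamma_s$ is a $\Sigma\langle\cS'\rangle$-envelope of $s\in\cS\setminus\cS'$.
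\end{Definition}

\begin{ThmIntro}\label{thm:C}
Let $\cC$ be $(-w)$-Calabi--Yau with $w\geqslant2$. Given a $w$-simple minded system $\cS$ and a subset $\cS'$, put
\[
  \cT=\langle\cS'\rangle,\qquad
  \cF=\cT^{\perp}\cap\langle\cS\rangle,\qquad
  \cU={}^{\perp}\cT\cap\langle\cS\rangle.
\]
\begin{enumerate}
\item The tilts $L_{\cS'}(\cS)$ and $R_{\cS'}(\cS)$ exist and are $w$-simple minded systems.
\item $(\cT,\cF)$ and $(\cU,\cT)$ are torsion pairs in $\langle\cS\rangle$.
\item $(\cF,\Sigma^{-1}\cT)$ is a torsion pair in $\langle L_{\cS'}(\cS)\rangle$, and $(\Sigma\cT,\cU)$ is a torsion pair in $\langle R_{\cS'}(\cS)\rangle$.
\end{enumerate}
\end{ThmIntro}

For Theorems \ref{thm:B} and \ref{thm:C} we keep the outline of \cite{J}. The required approximations are read off from Definition \ref{def:SMS}(iii), so no results on functorial finiteness are quoted. A different proof of Theorem \ref{thm:C}(i), by simple minded reduction, is given in \cite{BCSPW}.

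\subsection{Structure of the paper}

Section \ref{sec:background} fixes notation. Sections \ref{sec:abelian}, \ref{sec:projective}, and \ref{sec:tilting} prove Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}, respectively.

\section{Background}\label{sec:background}

This section recalls standard notation and facts.

For classes of objects $\cX$ and $\cY$, the class $\cX*\cY$ consists of the middle terms of short triangles $x\to c\to y$ with $x\in\cX$, $y\in\cY$. The octahedral axiom says that $*$ is associative, see \cite[lem.\ 1.3.10]{BBD}, and that composable morphisms satisfy
\begin{equation}\label{equ:oct}
  \cone(\beta\alpha)\in\cone\alpha*\cone\beta.
\end{equation}

\begin{Definition}[Extension closure and length]
Let $\cS_0$ be the class of zero objects and set $\cS_n=\cS_{n-1}*\cS$ for $n\geqslant1$. The {\em extension closure} of $\cS$ is the full subcategory $\langle\cS\rangle=\bigcup_{n\geqslant0}\cS_n$. For $a\in\langle\cS\rangle$, let $\ell(a)$ be the least $n$ with $a\in\cS_n$.
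\end{Definition}

Associativity gives $\cS_m*\cS_n=\cS_{m+n}$, so $\langle\cS\rangle$ is closed under extensions and finite direct sums. The classes $\cX^\perp=\{c\mid\cC(\cX,c)=0\}$ and ${}^\perp\cX=\{c\mid\cC(c,\cX)=0\}$ are closed under extensions as well. Hence a $w$-orthogonal collection satisfies
\begin{equation}\label{equ:van}
  \cC(\Sigma^i\langle\cS\rangle,\Sigma^j\langle\cS\rangle)=0
  \quad\mbox{for}\quad 0<i-j<w.
\end{equation}

\begin{Remark}[Duality]\label{rmk:dual}
The category $\cC^{\rm op}$ is triangulated with suspension $\Sigma^{-1}$. Passing to it reverses star products and replaces $\cone\alpha$ by $\Sigma^{-1}\cone\alpha$. It leaves $\cS_n$ and $\ell$ unchanged, and it preserves the conditions of Definition \ref{def:SMS}; for (iii), apply $\Sigma^{w-1}$ to the equation.
\end{Remark}

\section{Abelian subcategories by shortest factorisations}\label{sec:abelian}

This section proves Theorem \ref{thm:A}.

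\begin{Setup}
In this section $\cS$ is a $2$-orthogonal collection and $\cA=\langle\cS\rangle$. Note that $\cC(\Sigma\cA,\cA)=0$ by \eqref{equ:van}.
\end{Setup}

\begin{Lemma}[{Dual of \cite[lem.\ 2.6]{D}}]\label{lem:one}
If $s\in\cS$, $b\in\cS_n$, and $s\xrightarrow{\varphi}b$ is non-zero, then $\cone\varphi\in\cS_{n-1}$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being void. Take a short triangle $b'\xrightarrow{\beta'}b\xrightarrow{\beta}t$ with $b'\in\cS_{n-1}$ and $t\in\cS$. If $\beta\varphi\neq0$, then $\beta\varphi$ is invertible, so \eqref{equ:oct} gives $\cone\varphi\cong\Sigma^{-1}\cone\beta\cong b'$. If $\beta\varphi=0$, then $\varphi=\beta'\varphi'$ with $\varphi'\neq0$, so \eqref{equ:oct} and induction give $\cone\varphi\in\cone\varphi'*t\subseteq\cS_{n-2}*\cS=\cS_{n-1}$.
\end{proof}

\begin{Lemma}\label{lem:cone}
If $c\in\cA*\Sigma\cA$ and $\cC(\Sigma\cS,c)=0$, then $c\in\cA$.
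\end{Lemma}

\begin{proof}
We have $c\in\cA*\Sigma\cS_n$ for some $n$ and use induction on $n$, the case $n=0$ being clear. For $n\geqslant1$, associativity gives a triangle
\[
  s\xrightarrow{\varphi}x\to c\to\Sigma s
  \quad\mbox{with}\quad s\in\cS,\ x\in\cA*\Sigma\cS_{n-1}.
\]
Since $\cC(\Sigma\cS,-)$ vanishes on $s$ and $c$, it vanishes on $x$, so $x\in\cA$ by induction. Moreover $\varphi\neq0$, for otherwise $\Sigma s$ would be a summand of $c$. Hence $c\in\cA$ by Lemma \ref{lem:one}.
\end{proof}

\begin{Proposition}\label{pro:image}
Let $a\xrightarrow{\alpha}b$ be a morphism in $\cA$. Choose a factorisation $a\xrightarrow{\pi}m\xrightarrow{\iota}b$ of $\alpha$ in $\cA$ with $\ell(m)$ minimal. Then $\cone\iota$ and $\Sigma^{-1}\cone\pi$ belong to $\cA$.
\end{Proposition}

\begin{proof}
Consider a triangle $\Sigma^{-1}c\xrightarrow{\delta}m\xrightarrow{\iota}b\to c$, and suppose that there is a non-zero morphism $s\xrightarrow{\varphi}\Sigma^{-1}c$ with $s\in\cS$. Then $\delta\varphi\neq0$ because $\cC(s,\Sigma^{-1}b)=0$. By Lemma \ref{lem:one}, the cone $m'$ of $\delta\varphi$ lies in $\cA$ and has $\ell(m')<\ell(m)$. But $\iota\delta\varphi=0$, so $\iota$, and with it $\alpha$, factors through $m'$. This contradicts minimality.

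Thus $\cC(\Sigma\cS,c)=0$, and $c\in\cA$ by Lemma \ref{lem:cone}. The statement on $\pi$ is the same statement in $\cC^{\rm op}$, see Remark \ref{rmk:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A $w$-orthogonal collection with $w\geqslant2$ is $2$-orthogonal, so the above applies. If $a'\to a\to a''$ is a short triangle in $\cA$ and $x\in\cA$, then $\cC(x,\Sigma^{-1}a'')$ and $\cC(\Sigma a',x)$ vanish. By the long exact sequences, the short triangle is therefore a kernel-cokernel pair in $\cA$.

{\em $\cA$ is abelian.} Proposition \ref{pro:image} writes a given morphism as $\alpha=\iota\pi$, with short triangles
\[
  a'\xrightarrow{\kappa}a\xrightarrow{\pi}m,
  \qquad
  m\xrightarrow{\iota}b\xrightarrow{\gamma}c
\]
in $\cA$. Since $\iota$ is monic and $\pi$ is epic, $\kappa$ is a kernel and $\gamma$ a cokernel of $\alpha$. As $\pi$ is a cokernel of $\kappa$ and $\iota$ a kernel of $\gamma$, the canonical morphism from the coimage to the image of $\alpha$ is the identity of $m$.

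{\em $\cA$ is proper.} Idempotents split in the abelian category $\cA$, so $\cA$ is closed under summands in $\cC$. We have seen that short triangles in $\cA$ are short exact. Conversely, if $\alpha$ above is monic, then $a'=0$ and $\pi$ is invertible. So $\alpha$ and its cokernel $\gamma$ form a short triangle.

{\em Simple objects.} By Lemma \ref{lem:one}, each non-zero morphism from $s\in\cS$ to an object of $\cA$ begins a short triangle in $\cA$, hence is monic. So $s$ is simple. It follows that an object of $\cS_n$ has a composition series with $n$ factors, all in $\cS$, and this gives the remaining claims.
\end{proof}

\begin{Remark}
For hearts of $t$-structures, kernels and cokernels are found by decomposing cones according to the inclusion $\cA*\Sigma\cA\subseteq\Sigma\cA*\cA$, see \cite[sec.\ 1.2]{BBD}. When extensions are only known to vanish in degree $-1$, this inclusion is not enough.

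For example, in the cluster category of type $A_3$, let $\cM$ be the cluster tilting subcategory given by a triangle of diagonals in the hexagon, see \cite{CCS}. Then $\Sigma^2\cM=\cM$. Hence $\cM$ is closed under extensions, $\cC(\cM,\Sigma^{-1}\cM)=0$, and $\cM*\Sigma\cM=\cC=\Sigma\cM*\cM$. But $\cM$ is not a proper abelian subcategory, because all its short triangles split while there are non-zero morphisms between non-isomorphic indecomposables.
\end{Remark}

\section{Projective objects}\label{sec:projective}

This section proves Theorem \ref{thm:B}. Obtaining projectives from $\Sigma\langle\cS\rangle$-approximations is an idea from \cite[thm.\ 2.1]{CSPP} and \cite[prop.\ 2.6]{J}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\cA=\langle\cS\rangle$ and let $a\in\cA$. Applying $\Sigma^w$ to Definition \ref{def:SMS}(iii) gives a triangle
\[
  a'\to p\to a\to\Sigma a'
  \quad\mbox{with}\quad a'\in\cA,\ p\in\Sigma^w\cA*\cdots*\Sigma^2\cA.
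\]
Then $p\in\cA$, and $\cC(p,\Sigma\cA)=0$ by \eqref{equ:van}. By Theorem \ref{thm:A}, the functor $\cC(p,-)$ is therefore exact on $\cA$, and $a'\to p\to a$ is a short exact sequence with $p$ projective. For $x\in\cA$, the exact sequence
\[
  \cC(p,x)\to\cC(a',x)\to\cC(\Sigma^{-1}a,x)\to\cC(\Sigma^{-1}p,x)=0
\]
now shows $\Ext^1_{\cA}(a,x)\cong\cC(a,\Sigma x)$.

Take $a=s_1\oplus\cdots\oplus s_e$. Then $p$ maps onto each simple object, so by induction on length each object of $\cA$ is a quotient of some $p^n$. Let $A$ be the finite dimensional algebra $\cC(p,p)$. The exact functor $\cC(p,-)\colon\cA\to\modu A$ identifies the objects $p^n$ with the finitely generated free modules. All objects on both sides have presentations by these projectives, so the functor is an equivalence. The simple modules correspond to the $s_i$, and the formula for $\Ext^1_{\cA}$ gives the Gabriel quiver.
\end{proof}

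\section{Left and right tilting}\label{sec:tilting}

This section proves Theorem \ref{thm:C}.

\begin{Setup}
In this section the assumptions and notation of Theorem \ref{thm:C} are in force, and $\cA=\langle\cS\rangle$. We use the Calabi--Yau property only in the form
\begin{equation}\label{equ:CY}
  \cT^\perp={}^\perp(\Sigma^{-w}\cT).
\end{equation}
\end{Setup}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
By Theorem \ref{thm:A}, an object of $\cA$ is in $\cT$ exactly when its composition factors are in $\cS'$. So $\cT$ is closed under subobjects, quotients, and extensions. Hence each $a\in\cA$ has a largest subobject in $\cT$, and the quotient by it is in $\cF$. This gives the torsion pair $(\cT,\cF)$, and $(\cU,\cT)$ is dual.
\end{proof}

In particular,
\begin{equation}\label{equ:TF}
  \cA=\cT*\cF=\cU*\cT.
\end{equation}

Recall that $x\xrightarrow{\xi}c$ with $x\in\cX$ is an {\em $\cX$-precover} if all morphisms from $\cX$ to $c$ factor through it. It is a {\em cover} if, moreover, $\xi\varphi=\xi$ implies that $\varphi$ is invertible. Covers are unique up to isomorphism, and envelopes are defined dually. The next lemma is a version of \cite[prop.\ 2.1]{IY} and \cite[lem.\ 3.2]{D}. Lengths in $\Sigma^i\cA$ are transported from $\cA$.

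\begin{Lemma}\label{lem:cover}
Let $\cX$ be one of $\Sigma^i\cT$, $\Sigma^i\cF$, $\Sigma^i\cA$, and let $\cY\subseteq\cX^\perp$ be closed under isomorphisms and summands. If $c$ is a summand of an object of $\cX*\cY$, then $c$ has an $\cX$-precover. A precover whose source has minimal length is a cover, and its cone is in $\cY$. In particular, $\cX*\cY$ is closed under summands.
\end{Lemma}

\begin{proof}
We may assume $i=0$, so that $\cX$ is closed under subobjects in $\cA$. Let $c$ be a summand of $c'$, with a short triangle $x'\to c'\to y'$ where $x'\in\cX$, $y'\in\cY$. Since $\cC(\cX,y')=0$, the morphisms $x'\to c'$ and $x'\to c'\to c$ are precovers.

Let $x\xrightarrow{\xi}c$ be a shortest precover. If $\xi\varphi=\xi$, then the restriction of $\xi$ to $\Image\varphi$ is also a precover, so $\Image\varphi=x$ and $\varphi$ is invertible. Thus $\xi$ is a cover.

The morphisms $c\to c'\to c$ lift to morphisms $x\to x'\to x$, whose composite is invertible because $\xi$ is a cover. Completing to morphisms of triangles gives $\cone\xi\to y'\to\cone\xi$ with invertible composite. Hence $\cone\xi\in\cY$.
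\end{proof}

\begin{Lemma}\label{lem:Y}
The class $\cY=\cF*\Sigma^{-1}\cA*\cdots*\Sigma^{-w+1}\cA$ satisfies
\[
  \cY=\cT^\perp
  \quad\mbox{and}\quad
  \cC=\cT*\cY=\cY*\Sigma^{-w}\cT.
\]
\end{Lemma}

\begin{proof}
Definition \ref{def:SMS}(iii) and \eqref{equ:TF} give $\cC=\cT*\cY$, and \eqref{equ:van} gives $\cY\subseteq\cT^\perp$. If $c\in\cT^\perp$, then the first morphism of a short triangle $t\to c\to y$ with $t\in\cT$, $y\in\cY$ is zero, so $c$ is a summand of $y$. But $\cY$ is closed under summands, by \eqref{equ:van} and Lemma \ref{lem:cover} applied to its factors from right to left. So $\cY=\cT^\perp$.

Applying $\Sigma^{-1}$ to Definition \ref{def:SMS}(iii) and using $\cA=\cU*\cT$, we also get
\[
  \cC=\cZ*\Sigma^{-w}\cT
  \quad\mbox{with}\quad
  \cZ=\Sigma^{-1}\cA*\cdots*\Sigma^{-w+1}\cA*\Sigma^{-w}\cU.
\]
Here $\cC(\cZ,\Sigma^{-w}\cT)=0$ by \eqref{equ:van} and the definition of $\cU$, so $\cZ\subseteq\cY$ by \eqref{equ:CY}.
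\end{proof}

The following lemma corresponds to \cite[lems.\ 4.6 and 4.7]{J}, see also \cite[lem.\ 4.6]{D}. The computation of morphisms goes back to \cite[proof of thm.\ 6.2]{D2}.

\begin{Lemma}\label{lem:L}
The left tilt $L_{\cS'}(\cS)$ exists and is a $w$-orthogonal collection.
\end{Lemma}

\begin{proof}
Let $s\in\cS\setminus\cS'$. Since $\cC=\Sigma^{-1}\cT*\Sigma^{-1}\cY$, Lemma \ref{lem:cover} gives a triangle
\begin{equation}\label{equ:L}
  \Sigma^{-1}t_s\xrightarrow{\tau}s\xrightarrow{\eta_s}g_s\to t_s
\end{equation}
in which $\tau$ is a shortest $\Sigma^{-1}\cT$-precover, hence a cover, and $\cC(\Sigma^{-1}\cT,g_s)=0$. So the left tilt exists.

The triangle shows $g_s\in\cA$, and we claim $g_s\in\cF$. Otherwise there is a non-zero morphism $u\to g_s$ with $u\in\cS'$. Its composite with $g_s\to t_s$ is non-zero because $\cC(u,s)=0$, so it is a monomorphism $u\to t_s$, and it is killed by $\Sigma\tau$. Then $\tau$ factors through $\Sigma^{-1}(t_s/u)$, which gives a shorter precover, a contradiction.

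For $r,s\in\cS\setminus\cS'$, the triangles \eqref{equ:L} induce maps
\[
  \cC(g_r,g_s)\to\cC(r,g_s)\leftarrow\cC(r,s).
\]
The first is bijective because $\cC(-,g_s)$ vanishes on $\cT$ and $\Sigma^{-1}\cT$. The second is bijective because $\cC(r,-)$ vanishes on the same two classes. For $r=s$, the resulting bijection pairs $\gamma$ with $\psi$ when $\gamma\eta_s=\eta_s\psi$, so it is a ring isomorphism. For $u\in\cS'$ we have $\cC(\Sigma^{-1}u,g_s)=0$ by construction and $\cC(g_s,\Sigma^{-1}u)=0$ by \eqref{equ:van}. This proves Definition \ref{def:SMS}(i).

For Definition \ref{def:SMS}(ii), note that $L_{\cS'}(\cS)\subseteq\cF\cup\Sigma^{-1}\cT$. For $0<i<w$, all morphisms from this union to its $\Sigma^{-i}$-shift vanish by \eqref{equ:van}, except possibly those in $\cC(\Sigma^{-1}\cT,\Sigma^{-1}\cF)$ and $\cC(\cF,\Sigma^{-w}\cT)$. These two vanish by the definition of $\cF$ and \eqref{equ:CY}.
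\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i) and (iii)]
By Lemma \ref{lem:L} and Theorem \ref{thm:A}, the subcategory $\cB=\langle L_{\cS'}(\cS)\rangle$ is proper abelian. It contains $\Sigma^{-1}\cT$, hence also $\cS\setminus\cS'$ by \eqref{equ:L}.

We show that each $f\in\cF$ is in $\cB$ by induction on length, as in \cite[proof of thm.\ 5.3]{J}. For $f\neq0$, take a short triangle $f'\to f\to u$ in $\cA$ with $u\in\cS$. The subobject $f'$ is in $\cF$, so it is in $\cB$ by induction. If $u\notin\cS'$, then $u\in\cB$ and hence $f\in\cB$. If $u\in\cS'$, then $f$ is the cone of a morphism $\Sigma^{-1}u\to f'$, which is non-zero because $u$ is not a summand of $f$. So $f\in\cB$ by Lemma \ref{lem:one} applied to $L_{\cS'}(\cS)$.

Thus $\cB'=\cF*\Sigma^{-1}\cT$ is contained in $\cB$. Substituting $\cA=\cT*\cF$ in Lemma \ref{lem:Y} and regrouping gives
\[
  \cC=\cY*\Sigma^{-w}\cT=\cB'*\Sigma^{-1}\cB'*\cdots*\Sigma^{-w+1}\cB'.
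\]
So $L_{\cS'}(\cS)$ is a $w$-simple minded system.

For $b\in\cB$, the same formula gives a short triangle $b'\to b\to z$ with $b'\in\cB'$ and $z\in\Sigma^{-1}\cB*\cdots*\Sigma^{-w+1}\cB$. Its second morphism is zero by \eqref{equ:van} for $L_{\cS'}(\cS)$. Hence $b$ is a summand of $b'$, and $b\in\cB'$ by Lemma \ref{lem:cover}. We conclude $\cB=\cF*\Sigma^{-1}\cT$. Since $\cB$ is proper abelian and $\cC(\cF,\Sigma^{-1}\cT)=0$, this says that $(\cF,\Sigma^{-1}\cT)$ is a torsion pair in $\cB$.

Finally, $\cC^{\rm op}$ is also $(-w)$-Calabi--Yau. Passing to it exchanges left with right tilts and $\cF$ with $\cU$, and it reverses torsion pairs. By Remark \ref{rmk:dual}, this gives the statements on $R_{\cS'}(\cS)$.
\end{proof}

\end{document}
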